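# First coalescence among three geodesics: power laws for general weights and the sharp exponent 5/3

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

Let $(\omega_x)_{x\in\mathbb Z^2}$ be i.i.d. real weights. Paths take steps $e_1,e_2$. The weight $\omega(\pi)$ of a path is the sum over its vertices, excluding the last. For $x\le y$, let $G(x,y)$ be the largest weight of a path from $x$ to $y$. Let $g(\xi)=\lim_n n^{-1}\mathbb EG(0,\lfloor n\xi\rfloor)$.

Write $\langle i,t\rangle=(i,t-i)$ for the vertex at *position* $i$ on *level* $t$, and $\pi_t$ for the position of a path on level $t$. "Left" and "right" refer to positions.

A *Busemann field in direction* $\xi\in(0,\infty)^2$ is a random field $B(x,y)=h(x)-h(y)$ with the following properties.

* **(B1)** $(\omega,B)$ is stationary, and $\mathbb EB(x,y)=\nu\cdot(y-x)$ for a vector $\nu$ with $\nu\cdot\xi=g(\xi)$.
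* **(B2)** $h(x)=\omega_x+\max\{h(x+e_1),h(x+e_2)\}$.
* **(B3)** The $\sigma$-field $\mathcal F_t$ generated by $B$ on levels $\ge t$ is independent of the weights below level $t$.

Under our assumptions such fields exist in every direction [GRS, JR]. By [JRS, Theorem 3.4] they can be obtained as limits of passage-time differences.

The geodesic $\gamma^x$ starts at $x$ and always steps to the neighbour with larger $h$, choosing $e_1$ in a tie. Write $\gamma^i=\gamma^{\langle i,0\rangle}$. For integers $a,b\ge1$, set
$$p_n=\mathbb P(\gamma^0_n\ne\gamma^1_n),\qquad T_{a,b}=\inf\{t:\gamma^0_t\in\{\gamma^{-a}_t,\gamma^b_t\}\}.$$
Let $T^*$ be one plus the first level on which $\gamma^0$ meets $\gamma^{-e_1}$ or $\gamma^{-e_2}$.

### Previous results

* Krishnan, Rassoul-Agha and Seppäläinen [KRS] proved $\mathbb ET^*<\infty$. They proved $\mathbb ET_{k,k}<\infty$ only in a modified model with extra steps $\pm(e_1-e_2)$, and remark that their bound does not pass to the standard model.
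* For three upward geodesics in the directed landscape, Ganguly, Schweinsberg and Shuai [GSS, Theorem 1.4] bounded the probability of staying disjoint until time $t$ by $Ct^{-5/3}\log^{52}t$, improving on Busani [Bus]. They expect the logarithm to be superfluous, and do not prove a lower bound.
* For exponential weights, $p_n\asymp n^{-2/3}$ [BSS, BBB]. For general weights I know of no unconditional rate for $p_n$. Dembin, Elboim and Peled [DEP] proved power-law coalescence of *finite* geodesics in undirected first-passage percolation, under a limit-shape assumption.

### New results

**Assumption (A).** All moments of $\omega_0$ are finite, and $\mathbb Ee^{-\theta\omega_0}<\infty$ for some $\theta>0$. If $\omega_0$ is bounded above, it has no atom at its essential supremum.

**Theorem 1.** Assume (A) and fix a Busemann field. For all $a,b\ge1$ and $\varepsilon>0$ there is $C$ such that for all $n\ge1$:

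1. $p_n\le Cn^{-1/4+\varepsilon}$;
2. $p_n-p_{n+1}\le\mathbb P(T_{a,b}>n)\le Cn^{-1+\varepsilon}p_{\lfloor n/2\rfloor}$.

In particular, $\mathbb ET_{a,b}^s<\infty$ for every $s<5/4$.

**Theorem 2.** For $\mathrm{Exp}(1)$ weights, all $1\le a\le b$ and all $n\ge b^{3/2}$,
$$\mathbb P(T_{a,b}>n)\asymp a\,b^{3/2}n^{-5/3},\qquad \mathbb ET_{a,b}\asymp a\,b^{1/2}.$$
The constants depend only on the direction.

**Corollary 3.** In the directed landscape, the upward infinite geodesics from $(-1,0),(0,0),(1,0)$ stay disjoint until time $t\ge1$ with probability $\asymp t^{-5/3}$.

Lemma 4 also sharpens the first theorem of [KRS] to the identity $\mathbb ET^*=2-\lim_n p_n$. The modified model of [KRS] and edge weights are not treated here.

### Conventions

Constants $c,C>0$ may change from line to line. By (B2),
$$h(x)\ge G(x,y)+h(y),\quad\text{with equality if }y\in\gamma^x.\tag{1}$$
Up to any given level, $\gamma^x$ is the lexicographically rightmost path $\sigma$ from $x$ that maximizes $\omega(\sigma)+h(\text{endpoint of }\sigma)$.

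Let $x$ be weakly left of $x'$ on one level, and $y$ weakly left of $y'$ on a higher level. Switching paths at a crossing gives
$$G(x,y')+G(x',y)\le G(x,y)+G(x',y')\tag{2}$$
whenever the left side is defined.

## 2. Mass transport

This section applies to any stationary family of up-right walks that stay together once they meet.

Let $I_n$ be the set of vertices on level $-n$ whose walks visit the origin, and let $W_n=|I_n|$. Then $I_n$ is an interval and $|W_{n+1}-W_n|\le1$.

Group the vertices of level $0$ into *$n$-classes* according to the vertex they reach on level $n$. Send unit mass from each reached vertex to the left endpoint of its class. By stationarity, the density of classes with a given translation-invariant property equals the probability that $I_n$ is nonempty and has that property.

**Lemma 4.** Put $d_n=p_n-p_{n+1}$.

* (a) $p_n=\mathbb P(W_n\ge1)\ge 1/(n+1)$.
* (b) $\mathbb P(T_{a,b}>n)=\mathbb E\big[\min\{W_n,a,b,a+b-W_n\}^+\big]$.
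* (c) $d_n=\mathbb P(T^*>n+1)\le\mathbb P(W_n=1)$.

Hence $d_n$ is nonincreasing, $d_n\le p_m/(n-m)$ for $m<n$, and $\mathbb ET^*=2-\lim_n p_n$.

*Proof.* (a) The density of classes is $p_n$. The classes partition the level, so $\mathbb EW_n=1$, while $W_n\le n+1$.

(b) In a class $\{1,\dots,w\}$, the number of points $j$ with $j-a<1$ and $j+b>w$ is $\min\{w,a,b,a+b-w\}^+$.

(c) Two adjacent vertices of a level have a common lower neighbour, which steps to one of them. So $W_n\ge1$ and $W_{n+1}=0$ hold exactly when $I_n$ is a single vertex that no walk steps into. Thus $d_n$ is the probability that $\{0\}$ is an $n$-class and no walk steps into the origin. The latter condition says that $\gamma^{-e_1}$ and $\gamma^{-e_2}$ step to $\langle-1,0\rangle$ and $\langle1,0\rangle$. The event is therefore $\{T^*>n+1\}$. ∎

Parts (b) and (c) give the lower bound in Theorem 1(2).

## 3. Estimates for general weights

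In Sections 3–5 assume (A), and take $\varepsilon>0$ small. Subtract a constant from the weights so that $\mathbb E\omega_0=0$; this does not change the geodesics. "With overwhelming probability" (w.o.p.) means with probability $1-O(n^{-A})$ for every $A$.

For $x\ge0$ put $|x|=x_1+x_2$ and $\mu(x)=\mathbb EG(0,x)$. Then $\mu$ is superadditive and $0\le\mu\le g$. By Martin [Mar], $g$ is continuous, concave, symmetric and homogeneous on $[0,\infty)^2$, and
$$g(1,s)\sim2\sqrt{s\operatorname{Var}\omega_0}\qquad(s\downarrow0).\tag{3}$$
Put $g^*=\max_{|x|=1}g(x)$. Call $x\ge0$ *$\eta$-flat* if $\min(x_1,x_2)\le\eta|x|$. On the cone of vectors that are not $\eta$-flat, $g$ is Lipschitz.

Fix $\alpha$ with $0<\mathbb P(\omega_0>\alpha)\le1/100$. A union bound gives
$$\mathbb P(\text{some $m$-step path from $0$ has at least $m/2$ weights}>\alpha)\le(4/10)^m.\tag{4}$$
Hence $g^*<\operatorname{ess\,sup}\omega_0$. So we can fix $\beta'>\beta>\max(\alpha,g^*)$ with $\mathbb P(\beta\le\omega_0\le\beta')>0$.

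**Lemma 5.** (a) Let $X=\max_\sigma(\omega(\sigma)-c_\sigma)$, where $\sigma$ ranges over a deterministic family of paths of at most $n$ steps from one vertex, and the $c_\sigma$ are constants. Then $|X-\mathbb EX|\le n^{1/2+\varepsilon}$ w.o.p., uniformly over such $X$.

(b) We have $g(x)-\mu(x)\le C|x|^{1/2+\varepsilon}$. Moreover, w.o.p., $|G(x,y)-g(y-x)|\le n^{1/2+\varepsilon}$ for all $x\le y$ in $[-n,n]^2$.

Bounds like (b) go back to Alexander [Ale].

*Proof.* (a) Reveal the weights level by level. Each martingale increment has $L^q$ norm at most $C_qn^{1/q}$. Burkholder's inequality gives $\|X-\mathbb EX\|_q\le C_qn^{1/2+1/q}$ for every $q\ge2$.

(b) Let $|x|=n$, and let $\pi$ be a geodesic from $0$ to $2x$. The function $t\mapsto\pi_{t+n}-\pi_t$ changes by at most one per step, and its values at $0$ and $n$ sum to $2x_1$. So $\pi$ contains vertices $u$ and $u+x$ for some $u$.

Now $\mu(u)+\mu(x)+\mu(x-u)\le2\mu(x)$. The moment bound in (a), applied to all pairs of vertices in $[0,2n]^2$, therefore gives
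$$\mu(2x)\le2\mu(x)+C|x|^{1/2+\varepsilon}.$$
Apply this to $2^jx$, divide by $2^{j+1}$ and sum over $j$. This proves the first claim. The second follows from it and (a), both used with a smaller $\varepsilon$. ∎

**Lemma 6.** For every $A$ there are $\eta,C>0$ such that the displacement of the first $t$ steps of $\gamma^0$ is $\eta$-flat with probability at most $Ct^{-A}$.

*Proof.* We first show that for every $\eta'>0$ there are $\eta,c>0$ such that
$$g(y)-g(x)-g(y-x)\ge c|x|\tag{5}$$
whenever $0\le x\le y$, $x$ is $\eta$-flat and $y$ is not $\eta'$-flat.

Let $\kappa$ be a supergradient of $g$ at $y$. Then $\kappa\cdot y=g(y)$ and $\kappa\cdot z\ge g(z)$ for all $z\ge0$, so $0\le\kappa_i\le g^*/\eta'$. For a suitable small $s$, (3) gives
$$\kappa_1\ge g(1,s)-sg^*/\eta'=:2c>0,$$
and likewise $\kappa_2\ge2c$. The left side of (5) is at least $\kappa\cdot x-g(x)$. Since $g(x)\le c|x|$ for small $\eta$, (5) follows.

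Let $x(t)$ be the vertex of $\gamma^0$ on level $t$. Normalize $|\xi|=1$ and put $w=\lfloor t\xi\rfloor$. The variable $V=B(-w,0)-G(-w,0)$ is nonnegative, and $\mathbb EV\le Ct^{2/3}$ by (B1) and Lemma 5. By (1),
$$V\ge G(-w,x(t))-G(-w,0)-G(0,x(t)).$$
For large $t$, the vector $w+x(t)$ is not $(\min_i\xi_i/4)$-flat. So by (5) and Lemma 5 there is $\eta_0$ such that, w.o.p. in $t$, $\eta_0$-flatness of $x(t)$ forces $V\ge ct$. By Markov's inequality, $x(t)$ is $\eta_0$-flat with probability at most $Ct^{-1/3}$.

Given $\eta_j$, obtain $\eta_{j+1}$ from (5) with $\eta'=\eta_j$. Let $t'=\lceil t^{3/2}\rceil$. Passage times add along $\gamma^0$, so w.o.p.
$$g(x(t'))-g(x(t))-g(x(t')-x(t))\le t^{0.9}.$$
Thus, w.o.p., $\eta_{j+1}$-flatness of $x(t)$ forces $\eta_j$-flatness of $x(t')$. By induction, $x(t)$ is $\eta_j$-flat with probability at most $C_jt^{-(3/2)^j/3}$. ∎

## 4. Two geodesics

We first show that staying close to a deterministic path costs weight.

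**Lemma 7.** Fix $\eta>0$. Let $\pi$ be an $m$-step path from $0$ to $x$, where $x$ is not $\eta$-flat. Put $r=\lfloor m^{1/3-\varepsilon}\rfloor$ and
$$X(\pi)=\max_{\sigma:0\to x}\Big(\omega(\sigma)-\frac1m\sum_{t<m}|\sigma_t-\pi_t|\Big).$$
Then $\mathbb EX(\pi)\le g(x)-cr$ for all large $m$, uniformly in $\pi$.

*Proof.* Write $X=X(\pi)$. Let $\sigma$ be a maximizer chosen by a fixed rule, regarded as the set of its first $m$ vertices. Let
$$S=\{\langle i,t\rangle:0\le t<m,\ |i-\pi_t|\le r\},$$
and let $\delta>0$ be a small constant. If $\mathbb E|\sigma\setminus S|\ge\delta m$, then $\mathbb EX\le\mu(x)-\delta r$ and we are done. So assume $\mathbb E|\sigma\setminus S|<\delta m$.

Define $X',\sigma'$ in the same way for the translate of $\pi$ by $s(e_1-e_2)$, where $s=2r+1$. The translate of $S$ is disjoint from $S$, so $\mathbb E|\sigma'\cap S|<\delta m$. Put
$$\phi(u)=\frac{\mathbf 1\{\beta\le u\le\beta'\}}{\mathbb P(\beta\le\omega_0\le\beta')}-\frac{\mathbf 1\{u\le\alpha\}}{\mathbb P(\omega_0\le\alpha)},\qquad\Phi=\sum_{z\in S}\phi(\omega_z).$$
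Then $\mathbb E[X\phi(\omega_z)]$ is the mean increase of $X$ when $\omega_z$ is changed from a sample conditioned to be $\le\alpha$ to an independent sample conditioned to lie in $[\beta,\beta']$.

As a function of $\omega_z$, $X$ has the form $\max(c_1,c_2+\omega_z)$. The event $\{z\in\sigma,\ \omega_z\le\alpha\}$ implies $c_2+\alpha\ge c_1$. Hence
$$\mathbb E[X\phi(\omega_z)]\ge(\beta-\alpha)\,\mathbb P(z\in\sigma,\ \omega_z\le\alpha).$$
On the other hand, $X'$ can increase only if $z$ lies on its maximizer after the change, and then by at most the change in $\omega_z$. Hence $\mathbb E[X'\phi(\omega_z)]\le C\,\mathbb P(z\in\sigma')$.

Sum over $z\in S$ and use (4). For $\delta$ small enough,
$$\mathbb E[(X-X')\Phi]\ge(\beta-\alpha)(m/3-\delta m)-C\delta m\ge cm.$$
By Hoeffding's inequality, $|\Phi|\le\sqrt{mr}\log m$ outside an event of probability $2e^{-c\log^2m}$. Also $\|X\|_2$ and $\|\Phi\|_\infty$ are polynomially bounded in $m$. Therefore
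$$\mathbb E|X-X'|\ge c\sqrt{m/r}/\log m\gg r.$$

Both maximizers extend, by straight segments of length $s$, to paths from $-se_2$ to $x+se_1$. Thus
$$\mathbb EX+\tfrac12\mathbb E|X-X'|=\mathbb E\max(X,X')\le g(x+(s,s))+Cs\le g(x)+Cr.$$
The last two displays prove the lemma. ∎

**Proof of Theorem 1(1).** The use of Harris' inequality and translation invariance below follows the "attractive geodesics" idea of [DEP]. Put
$$m=\lfloor n^{3/4-3\varepsilon}\rfloor,\quad N=\lfloor n/m\rfloor,\quad r=\lfloor m^{1/3-\varepsilon}\rfloor,\quad R=n^{1/4-3\varepsilon}.$$
Since $r\ge cn^{1/4-7\varepsilon/4}$,
$$NRn^\varepsilon+n^{1/2+\varepsilon}=o(Nr).\tag{6}$$

All paths in this proof run from level $0$ to level $Nm$, and $\Delta\pi$ denotes the displacement of $\pi$. Call a path *regular* if none of its subpaths with at least $n^\varepsilon$ steps has $\eta$-flat displacement. By Lemma 6 and a union bound, we can choose $\eta$ so that $\gamma^0$ and $\gamma^1$ are regular with probability $1-O(1/n)$.

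For $\pi'$ weakly right of $\pi$, define
$$V(\pi,\pi')=\frac1m\sum_{t<Nm}(\pi'_t-\pi_t)+\sum_{j=0}^N(\pi'_{jm}-\pi_{jm}).$$
Stationarity gives $\mathbb E(\gamma^1_t-\gamma^0_t)=1$. Hence $\mathbb P(V(\gamma^0,\gamma^1)>3NR)\le1/R$.

Fix a regular path $\pi$ from the origin. Let $\mathcal A(\pi)$ be the event that some regular path $\pi'$ from $\langle1,0\rangle$, strictly right of $\pi$ throughout, satisfies
$$V(\pi,\pi')\le3NR,\qquad\omega(\pi')\ge g(\Delta\pi')-n^{1/2+\varepsilon}.$$
We claim that $\mathbb P(\mathcal A(\pi))\le C/n$, uniformly in $\pi$.

Given such a $\pi'$, define on each block $[s,s+m]$ with $s=jm$
$$\pi''_t=\min\{\pi'_t,\ \pi_s+t-s,\ \pi_{s+m}\}.$$
This is a path between $\pi$ and $\pi'$ that agrees with $\pi$ at the ends of each block.

If $\pi'_t>\pi_s+t-s$, then $\pi'$ takes fewer than $\pi'_s-\pi_s$ vertical steps during $[s,t]$. If $\pi'_t>\pi_{s+m}$, it takes fewer than $\pi'_{s+m}-\pi_{s+m}$ horizontal steps during $[t,s+m]$. By regularity, $\pi'$ and $\pi''$ therefore differ on at most $C(Nn^\varepsilon+V(\pi,\pi'))\le CNR$ levels.

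Let $X_j$ be the variable of Lemma 7 for the $j$th block of $\pi$. W.o.p. all relevant weights have modulus at most $n^\varepsilon$, and Lemma 5(a) applies to $\sum_jX_j$. So w.o.p., simultaneously for all such $\pi'$,
$$\omega(\pi')\le\sum_jX_j+CNRn^\varepsilon\le g(\Delta\pi)-cNr+n^{1/2+\varepsilon}+CNRn^\varepsilon.$$
The second inequality uses Lemma 7 and the superadditivity of $g$. Also $g(\Delta\pi)\le g(\Delta\pi')+CNR$. By (6), this contradicts the required lower bound on $\omega(\pi')$, which proves the claim.

Now condition on $\mathcal F_{Nm}$ and on the weights of $\pi$. The event $\{\gamma^0=\pi\}$ is decreasing in the remaining weights. The event $\mathcal A(\pi)$ is increasing in them and independent of the conditioning. Harris' inequality gives
$$\mathbb P(\gamma^0=\pi,\ \mathcal A(\pi))\le(C/n)\,\mathbb P(\gamma^0=\pi).$$
Sum over regular $\pi$, and apply Lemma 5(b) to $\omega(\gamma^1)$. We obtain $p_n\le p_{Nm}\le1/R+C/n$. ∎

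## 5. Three geodesics

We show that a short interval $I_n$ has a reasonable chance of dying out soon. The tool is a barrier in the spirit of Licea and Newman [LN], with its cost controlled.

**Lemma 8.** Fix $\eta\in(0,1/2)$. There is $C_1$ such that, for all large integers $D$ and all integers $\ell\ge D^2$, some deterministic vertex $y=(-\ell,-j)$ with $0\le j\le\eta\ell/2$ satisfies
$$\mathbb P\big(G(y,0)>G(y,(-i,i))+D\text{ for all }1\le i\le D\big)\ge e^{-C_1D}.$$
This event depends only on weights below level $0$.

*Proof.* Put $R=\lceil3D/(\beta-g^*)\rceil$ and $R'=C_2D$, with the integer $C_2\ge1$ chosen below. Let $\Lambda$ be the path that runs horizontally from $(-R',-R)$ to $(0,-R)$ and then vertically to $0$. Put $u=(-R'-1,-R)$ and $u^*=(-R'-1,D)$. For $y\le u$, define
$$Y(y)=G(y,u^*)-G(y,u)-G(u,u^*)\ge0.$$
Its mean is $\mu(u^*-y)-\mu(u-y)$.

Take $j=R+s(R+D)$ with $0\le s<\lfloor\eta\ell/(4(R+D))\rfloor$. The corresponding means telescope, with sum at most $2g^*\ell$. So one of these choices of $y$ has $\mathbb EY(y)\le CD$, with $C$ independent of $C_2$. Fix it.

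For large $D$, Markov's inequality and Lemma 5 show that the following hold together with probability at least $1/2$:

* $Y(y)\le4CD$ and $\omega_u\ge-D$;
* for every $s$, each $s$-step path in $[-R'-1,0]\times[-R,D]$ that avoids $\Lambda$ has weight at most $g^*s+D$.

These conditions involve no weights on $\Lambda$. They imply $G(y,w)\le G(y,u)+C_3D$ for every $w$ on the vertical segment $[u,u^*]$, with $C_3$ independent of $C_2$.

Require also that the first $R+R'$ vertices of $\Lambda$ have weights $\ge\beta$. The combined event has probability at least $e^{-C_1D}$. On it, let $\sigma$ be a geodesic from $y$ to $x=(-i,i)$.

If $\sigma$ meets $\Lambda$, it does so in the horizontal part. Following $\Lambda$ from their last common vertex gives a path to $0$ that is heavier than $\sigma$ by at least $(\beta-g^*)R-D>D$.

If $\sigma$ avoids $\Lambda$, it passes through $[u,u^*]$. Then
$$G(y,x)\le G(y,u)+C_3D+g^*(R+R'+1)+D,$$
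whereas $G(y,0)\ge G(y,u)-D+\beta(R+R')$. It suffices to choose $C_2$ with $(\beta-g^*)C_2>C_3+g^*+3$. ∎

**Proof of the upper bound in Theorem 1(2).** Put $K=a+b$ and $\mathcal N=\{1\le W_n\le K\}$. By Lemma 4(b), $\mathbb P(T_{a,b}>n)\le K\,\mathbb P(\mathcal N)$.

Let $\ell=\lceil n^\varepsilon\rceil$. By Lemma 6, choose $\eta$ so that the following event $\mathcal R$ has probability $1-O(n^{-3})$: for all $x\in[-2n,2n]^2$ and $\ell\le t\le2\ell$, the displacement of the first $t$ steps of $\gamma^x$ is not $\eta$-flat. Put $D=\lfloor\varepsilon\log n/C_1\rfloor$. Let $L$ be a large even constant, chosen in Step 2.

*Step 1: removing positive weights.* Let $\mathcal T=I_{n-L+1}\cup\dots\cup I_n$, and define
$$\mathcal N'=\{W_{n-L}\ge1,\ W_n\le K,\ \omega_x\le0\text{ for all }x\in\mathcal T\}.$$
We claim that $\mathbb P(\mathcal N)\le C\,\mathbb P(\mathcal N')$.

Condition on $\mathcal F_{-n+L}$. We may assume $1\le W_{n-L}\le K+L$, since $\mathcal N$ requires this. Then $\mathcal T$ lies in a known set $Q$ of at most $L(K+2L)$ vertices. For $U\subset Q$, let $\mathcal N_U$ be the part of $\mathcal N$ on which $U=\{x\in\mathcal T:\omega_x>0\}$.

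On $\mathcal N_U$, resample the weights in $U$. With probability at least $\mathbb P(\omega_0\le0)^{|Q|}$ they all become nonpositive. In that case the geodesics that avoided $\mathcal T$ are unchanged, because their competitors have only lost weight. So $\mathcal T$ can only shrink, and $\mathcal N'$ holds. Resampling preserves the conditional law, so summing over the at most $2^{|Q|}$ sets $U$ proves the claim.

*Step 2: finding a competitor.* Let $\mathcal N''\in\mathcal F_{-n}$ be the event that $I_n\ne\emptyset$ and some $v\notin I_n$ on level $-n$, within $D$ positions of every point of $I_n$, satisfies
$$h(v)\ge\max_{I_n}h-D.$$

Write $\omega_z^-=\max(-\omega_z,0)$. By the exponential moment, with probability $1-O(n^{-3})$ every box $x+[-L,L]^2$ with $x\in[-n,n]^2$ satisfies $\sum_z\omega_z^-\le6\theta^{-1}\log n$. Assume this, together with $\mathcal N'$ and $W_n\ge1$. Let $x$ maximize $h$ on $I_n$.

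At least half of the first $L$ steps of $\gamma^x$ have the same type, say $e_2$; the other case is symmetric. For $K\le i\le L/2$, this part of $\gamma^x$ contains a vertex $y_i$ in the row of $v_i=x+(-i,i)$. We have $v_i\notin I_n$, and $\mathcal N'$ gives $h(y_i)\ge h(x)$.

The horizontal segments from $v_i$ to $y_i$ are disjoint and lie in the box around $x$. By (1), some $i$ satisfies
$$h(v_i)\ge h(x)-\frac{6\log n}{\theta(L/2-K)}\ge h(x)-D,$$
provided $L$ is a large enough constant and $n$ is large. Hence
$$\mathbb P(\mathcal N')\le(p_{n-L}-p_n)+\mathbb P(\mathcal N'')+O(n^{-3}).$$

*Step 3: killing the interval.* Condition on $\mathcal F_{-n}$, assume $\mathcal N''$, and choose $v$ by a fixed rule. Suppose $v$ is right of $I_n$; otherwise use the reflection of Lemma 8. By (B3), the event of Lemma 8 translated by $v$ has conditional probability at least $n^{-\varepsilon}$. Assume that it and $\mathcal R$ both hold.

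Suppose the geodesic from some $y'$ on the level of $v+y$ visits $x\in I_n$.

* If $y'$ is left of $v+y$, this geodesic takes at most $j+D\le\eta\ell$ vertical steps among its first $\ell+j$ steps. This contradicts $\mathcal R$.
* Otherwise (2) gives $G(y',v)>G(y',x)+D$. Then $G(y',v)+h(v)>G(y',x)+h(x)=h(y')$, which contradicts (1).

So $W_{n+2\ell}=0$. It follows that
$$n^{-\varepsilon}\,\mathbb P(\mathcal N'')\le p_n-p_{n+2\ell}+O(n^{-3}).$$
Combining the three steps with Lemma 4 gives
$$\mathbb P(\mathcal N)\le Cn^{2\varepsilon}d_{n-L}+Cn^{\varepsilon-3}\le Cn^{2\varepsilon-1}p_{\lfloor n/2\rfloor}.\qquad∎$$

## 6. Exponential weights

Now let $\omega_x\sim\mathrm{Exp}(1)$ and $\xi=(\lambda,1-\lambda)$. Finite geodesics are almost surely unique. We use three known facts.

* **(E1)** $p_n\asymp n^{-2/3}$ [BSS; BBB, Theorem 1.1].
* **(E2)** $\mathbb P(|\gamma^0_t-\lambda t|\ge ut^{2/3})\le Ce^{-cu^3}$, uniformly for $\lambda$ in compact subsets of $(0,1)$ [BBB, Proposition 1.5].
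* **(E3)** The increments of $h$ along a level are i.i.d. Each is a difference of independent exponentials with rates $\rho$ and $1-\rho$, where $\lambda=(1-\rho)^2/(\rho^2+(1-\rho)^2)$. The *dual weights* $\hat\omega_x=\min\{h(x-e_1),h(x-e_2)\}-h(x)$ on higher levels are i.i.d. $\mathrm{Exp}(1)$ and independent of these increments [Sep; see also Pim].

Let $\zeta$ be the mean increment in (E3). Since $d_n$ is nonincreasing,
$$\frac{p_n-p_{Mn}}{(M-1)n}\le d_n\le\frac{2p_{\lfloor n/2\rfloor}}n.$$
Taking $M$ large and using (E1) gives
$$d_n\asymp n^{-5/3}.\tag{7}$$

### 6.1 Localization

For integers $k\ge1$ and $M\ge8$, put
$$t_j=8^j\lceil k^{3/2}\rceil,\qquad s_j=5^jMk,\qquad J_j=\{\langle i,t_j\rangle:|i-\lambda t_j|\le s_j\}.$$

Let $x$ be left of $x'$ on one level, and let $w$ be reachable from both. By (1) and (2),
$$G(x',w)-G(x,w)\le h(x')-h(x)\quad\text{if $\gamma^x$ passes weakly right of $w$}.\tag{8}$$
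The reverse inequality holds if $\gamma^{x'}$ passes weakly left of $w$.

**Lemma 9.** (a) Let $E_j$ be the event that some geodesic from $\langle0,0\rangle$ or $\langle k,0\rangle$ to a vertex of $J_{j+1}$ misses $J_j$. There is $c_0>0$ such that $\mathbb P(E_j)\le Ce^{-cM(5/4)^j}$ whenever $M\le c_0\sqrt k$.

(b) Given $M$ and $\delta>0$, there is $M'$ such that the following holds for all large $k$ and each $w\in J_0$. With probability at least $1-\delta$, the oscillation of $G(\langle i,1\rangle,w)-\zeta i$ over $|i|\le2k$ is at most $M'\sqrt k$.

*Proof.* (a) Take the semi-infinite geodesic from $\langle k,0\rangle$ with direction parameter $\lambda+3s_j/(4t_j)$. By (E2), outside an event of the stated probability, it is within $s_j/8$ of its straight line at times $t_j$ and $t_{j+1}$. It then passes right of $J_{j+1}$ but not right of $J_j$. By uniqueness, the finite geodesics in question stay weakly to its left. The left side is symmetric.

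(b) Use the direction parameters $\lambda\pm M_1k^{-1/2}$, with $M_1$ large. By (E2), with probability at least $1-\delta/2$, the corresponding geodesics from all $\langle i,1\rangle$ with $|i|\le2k$ pass respectively right and left of $J_0$. By (8), the increments of $G(\cdot,w)$ then lie between those of the two Busemann fields. By (E3), these are random walks with mean step $\zeta+O(M_1k^{-1/2})$ and bounded step variance. Kolmogorov's inequality finishes the proof. ∎

Fix $n$. For $t\le n$, group the vertices of level $t$ into classes according to the vertex they reach on level $n$. Let $Z_t$ be the number of these classes lying strictly between $\gamma^0_t$ and $\gamma^k_t$. Then $Z_t$ is nondecreasing in $t$. Put
$$f_n(k)=\mathbb P(Z_0\ge1),\qquad\psi_n(k)=k^{5/2}n^{-5/3}.$$
Thus $f_n(k)$ is the probability that positions $0,\dots,k$ reach at least three vertices on level $n$. Let $\mathcal G$ be the event that both $\gamma^0$ and $\gamma^k$ visit $J_0$.

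**Lemma 10.** Let $n\ge2t_0$ and $8\le M\le c_0\sqrt k$. Suppose $\Theta\ge1$ satisfies $f_{n'}(s)\le\Theta\psi_{n'}(s)$ for all $1\le n'\le n$ and $s\ge k$. Then
$$\mathbb P(Z_{t_0}\ge1,\ \mathcal G^c)\le Ce^{-cM}\Theta\psi_n(k).$$

*Proof.* Let $j_0$ be the largest $j$ with $t_j\le n/2$. Let $j^*$ be the first $j$ for which both geodesics visit $J_j$.

Suppose $j^*=j\in[1,j_0]$ and $Z_{t_0}\ge1$. Then $E_{j-1}$ occurs, and $J_j$ reaches at least three vertices on level $n$. These two events are independent by (B3). Bounding $\mathbb P(j^*>j_0)$ by (E2), we get
$$\mathbb P(Z_{t_0}\ge1,\mathcal G^c)\le C\sum_{j\ge1}e^{-cM(5/4)^j}(5^jM)^{5/2}\Theta\psi_n(k)+Ce^{-cM(5/4)^{j_0}}.$$
Since $\psi_n(k)\ge c\,32^{-j_0}$, the lemma follows. ∎

### 6.2 The upper bound

Let $O$ be the oscillation of $\tilde h(i)=h(\langle i,1\rangle)-\zeta i$ over $1\le i\le k$.

**Lemma 11.** For each $M'$, all large $k$ and all $n\ge1$,
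$$\mathbb P(Z_0\ge1,\ O\le M'\sqrt k)\le C(M')\psi_n(k).$$

*Proof.* Let $S=\{\langle i,1\rangle:1\le i\le k\}$. Let $\mathcal K$ be the event that no geodesic from level $2-t_0$ visits $S$.

*Positive correlation.* We use Pimentel's duality [Pim]. Label the gap between $\langle i-1,t\rangle$ and $\langle i,t\rangle$ by $\langle i,t+1\rangle$. Each gap on level $t$ lies between the successors of exactly one adjacent pair on level $t-1$. Passing to the gap of that pair moves the label to its lower neighbour with smaller $h$.

Call the resulting backward paths *dual walks*. The boundaries of $n$-classes are labelled by the vertices of level $1$ that dual walks from level $n+1$ visit. So $Z_0\ge1$ exactly when these walks visit at least two vertices of $S$.

We have $-h(x)=\hat\omega_x+\max\{-h(x-e_1),-h(x-e_2)\}$. So each dual walk maximizes its dual weight minus the value of $h$ at its endpoint on level $1$. With the dual weights fixed, raising $h$ on level $1$ outside $S$ therefore preserves $\{Z_0\ge1\}$. With the weights below level $1$ fixed, the same operation preserves $\mathcal K$.

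Let $\mathcal H$ be generated by the increments of $h$ within $S$. The outward increments on the two sides of $S$, the dual weights above level $1$ and the weights below level $1$ are independent of each other and of $\mathcal H$. Given all increments on level $1$, the two events are conditionally independent. Harris' inequality in the outward increments gives
$$\mathbb P(Z_0\ge1,\ \mathcal K\mid\mathcal H)\ge\mathbb P(Z_0\ge1\mid\mathcal H)\,\mathbb P(\mathcal K\mid\mathcal H).\tag{9}$$

*The probability of $\mathcal K$.* Let $y=\langle-\lfloor\lambda t_0\rfloor,2-t_0\rangle$, and rotate Lemma 9(b) by $180^\circ$. For a constant $M''$, with probability at least $1/2$, the function $G(y,\langle i,1\rangle)+\zeta i$ has oscillation at most $M''\sqrt k$ on $|i|\le2k$. Rotation changes which endpoint is excluded, but this costs only $O(\log k)$ with probability tending to one.

Independently, by the central limit theorem, both $\tilde h(2k)-\tilde h(k)$ and $\tilde h(1-k)-\tilde h(1)$ exceed $(M'+M'')\sqrt k$ with probability at least $c(M')$.

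Suppose these events hold and $O\le M'\sqrt k$. Then $G(y,\cdot)+h$ is larger at both $\langle1-k,1\rangle$ and $\langle2k,1\rangle$ than anywhere on $S$. By (2), every vertex on the level of $y$ prefers one of these two endpoints to every vertex of $S$ it can reach. So $\mathbb P(\mathcal K\mid\mathcal H)\ge c(M')$ on $\{O\le M'\sqrt k\}$.

*Counting.* On $\{Z_0\ge1\}\cap\mathcal K$, some $n$-class within positions $1,\dots,k-1$ is visited by no geodesic from level $-t_0$. Such classes have density $p_n-p_{n+t_0}$. By (7),
$$\mathbb P(Z_0\ge1,\ \mathcal K)\le kt_0d_n\le C\psi_n(k).$$
Together with (9), this proves the lemma. ∎

Let $\Theta$ be as in Lemma 10, and let $n\ge2t_0$. On $\mathcal G$, (8) places the increments of $h$ on $S$ between those of $G(\cdot,w^-)$ and $G(\cdot,w^+)$, where $w^\pm$ are the ends of $J_0$. These passage times are independent of $\mathcal F_{t_0}$. So Lemma 9(b) gives
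$$\mathbb P(Z_0\ge1,\ \mathcal G,\ O>M'\sqrt k)\le2\delta f_{n-t_0}(2Mk)\le C\delta M^{5/2}\Theta\psi_n(k).$$

Add the bounds of Lemmas 10 and 11. Choose $M$ large, then $\delta$ small, then $M'$, and finally $k_0$ large. None of these choices depends on $\Theta$ or $n$. For $k\ge k_0$ we obtain
$$f_n(k)\le(\Theta/2+C)\psi_n(k).$$
This also holds for $n<2t_0$, where $\psi_n(k)\ge c$.

Apply this bound with the finite number
$$\Theta_n=\max\big(1,\ \sup\{f_{n'}(s)/\psi_{n'}(s):1\le n'\le n,\ s\ge k_0\}\big).$$
It gives $\Theta_n\le\Theta_n/2+C$. Since $f_n(k)$ is nondecreasing in $k$, we conclude that
$$f_n(k)\le C\psi_n(k)\qquad\text{for all }k,n\ge1.\tag{10}$$

Put $H_n(w)=\mathbb P(1\le W_n\le w)$. Lemma 4(b) gives
$$\tfrac k2\,\mathbb P(k/2<W_n\le k)\le\mathbb P(T_{k,k}>n)\le f_n(2k).$$
Summing over dyadic $k$ yields
$$H_n(w)\le Cw^{3/2}n^{-5/3}\qquad(w>0).\tag{11}$$

### 6.3 The lower bound

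Let $n\ge2t_0$. The intervals $(\gamma^{i-1}_{t_0},\gamma^i_{t_0}]$ partition level $t_0$. By mass transport, a jointly stationary set of density $q$ on that level has on average $kq$ points in $(\gamma^0_{t_0},\gamma^k_{t_0}]$. Apply this to the left endpoints of classes and use (7):
$$\mathbb EZ_{t_0}=kp_{n-t_0}-\mathbb P(\gamma^0_n\ne\gamma^k_n)\ge k(p_{n-t_0}-p_n)\ge c\psi_n(k).\tag{12}$$
For the same reason, classes of size at most $uk$ contribute at most $kH_{n-t_0}(uk)$ to $\mathbb EZ_{t_0}$.

Put $U=(\gamma^k_{t_0}-\gamma^0_{t_0})/k$, so that $U\le3\sqrt k$. For $u\ge1$, the larger classes contribute at most $\mathbb E[U;\,U>u,\,Z_{t_0}\ge1]$.

The event $\{U>2M\}$ is contained in $\mathcal G^c$. Use (10) and Lemma 10 with $M=\lfloor u\min(1/2,c_0/3)\rfloor$. For all large $u$ this gives
$$\mathbb P(U>u,\ Z_{t_0}\ge1)\le Ce^{-cu}\psi_n(k),$$
the case $u>3\sqrt k$ being trivial. So for a fixed large $u$, the larger classes account for at most half of the lower bound in (12). Hence
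$$H_{n-t_0}(uk)\ge ck^{3/2}n^{-5/3}.$$

For $w\ge u$, take $k=\lfloor w/u\rfloor$ and replace $n$ by $n+t_0$. For $1\le w<u$, use $H_n(w)\ge d_n$. In both cases,
$$H_n(w)\ge cw^{3/2}n^{-5/3}\qquad(1\le w\le n^{2/3}).\tag{13}$$

**Proof of Theorem 2.** For $0<\delta<1$, Lemma 4(b) gives
$$\delta a\,\big(H_n(b)-H_n(\delta b)\big)\le\mathbb P(T_{a,b}>n)\le aH_n(2b).$$
With $\delta$ a small constant, (11) and (13) prove the tail estimate. Its sum over $n\ge b^{3/2}$ is of order $ab^{1/2}$. The remaining terms sum to at most $Cab^{1/2}$, because $\mathbb P(T_{a,b}>n)\le ap_n$. ∎

## 7. Proof of Corollary 3

Let $\mathcal L$ be the directed landscape, and let $\Gamma^x$ be its upward geodesic from $(x,0)$. We use two known results.

* For fixed $x,t$, almost surely $\Gamma^x(t)$ is the unique maximizer of $y\mapsto\mathcal L(x,0;y,t)+\mathcal B(y)$. Here the Busemann function $\mathcal B$ at time $t$ is a two-sided Brownian motion of variance $2$, independent of the landscape before time $t$. Upward geodesics from fixed points stay together once they meet [RV].
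* Exponential last-passage percolation converges in law to $\mathcal L$, locally uniformly [DV]. In our coordinates, with $n=\lceil tk^{3/2}\rceil$ and positions rounded,
$$\frac{G(\langle xk,0\rangle,\langle n/2+yk,n\rangle)-2n}{2\sqrt k}\Longrightarrow\mathcal L(x,0;y,t).$$

Take $\lambda=1/2$. The increments of $h$ on level $n$ have mean $0$ and variance $8$, and they are independent of these passage times. By Donsker's theorem, the same scaling sends $h$ to $\mathcal B$. The maximizers are tight by (E2). Therefore
$$\big((\gamma^{xk}_n-n/2)/k\big)_{x=-1,0,1}\Longrightarrow\big(\Gamma^x(t)\big)_{x=-1,0,1}.$$

Disjointness until time $t$ is the open condition $\Gamma^{-1}(t)<\Gamma^0(t)<\Gamma^1(t)$. The portmanteau theorem and Theorem 2 give the upper bound $Ct^{-5/3}$.

For the lower bound, note that $\gamma^1_n-\gamma^0_n$ counts the dual walks from level $n+1$ that visit $\langle1,1\rangle$. The dual tree has the law of the geodesic tree rotated by $180^\circ$ [Pim], so this count has the law of $W_n$. By (11),
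$$\mathbb P(0<\gamma^k_n-\gamma^0_n<\delta k)\le kH_n(\delta k)\le C\delta^{3/2}t^{-5/3}.$$
For a small fixed $\delta$, Theorem 2 now shows that both rescaled gaps are at least $\delta$ with probability at least $ct^{-5/3}$. This condition is closed, so the lower bound passes to the limit. ∎
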